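# The Poisson boundary of the relativistic diffusion: conformal infinity, Kerr and Gödel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that when the relativistic diffusion of Franchi and Le Jan reaches a smooth conformal infinity, null or spacelike, its limit point generates the whole tail σ-field. No symmetry or field equation is assumed. This identifies the bounded harmonic functions with $L^\infty(\mathscr I^+)$ on Friedrich's vacuum perturbations of Minkowski and de Sitter space, and on every subextremal Kerr exterior. We also determine the Poisson boundary of Gödel's universe. Franchi conjectured that it is a certain three-dimensional space. It is in fact a circle bundle over that space.

## 1. Introduction

Let $(M,g)$ be a time-oriented Lorentzian manifold of dimension $1+d\ge3$ and signature $(-,+,\dots,+)$. The *relativistic diffusion* $V_s=(\xi_s,\dot\xi_s)$ of [D, FLJ] lives on the bundle $T^1M$ of future unit timelike vectors. Its generator is
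$$\mathcal L=\mathcal L_0+\tfrac12\Delta ,$$
where $\mathcal L_0$ generates the geodesic flow and $\Delta$ is the Laplacian of the hyperbolic fibres. Any other noise intensity reduces to this one by rescaling $g$.

Write $\mathbb P_v$ for its law and $\zeta$ for its lifetime. The tail σ-field is $\bigcap_s\sigma(V_t:t\ge s)$. A bounded function $h$ is *harmonic* if $h(v)=\mathbb E_v[h(V_s);s<\zeta]$ for all $s$ and $v$. When $\zeta=\infty$ a.s., this just means $\mathcal Lh=0$. To determine the Poisson boundary is to describe the space $\mathcal H^\infty$ of these functions.

### Previous results

Franchi and Le Jan [FLJ] suggested that on general Lorentzian manifolds the bounded harmonic functions should be described by classes of light rays. The following cases were known.

* In Minkowski space the Poisson boundary is future null infinity (Bailleul [B]; see also Bailleul–Raugi [BR]).
* Angst [A] treated spatially flat, rapidly expanding Robertson–Walker spacetimes, and asked whether the link with the geometric boundary holds more generally. Angst and Tardif [AT2] then treated spaces of constant curvature and a large class of Robertson–Walker spacetimes, using their dévissage method [AT1].
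* In the Schwarzschild exterior, the diffusion either reaches the horizon or escapes in an asymptotic direction [FLJ]. The Poisson boundary was left open.
* In Gödel's universe, Franchi [F] found three asymptotic variables. He conjectured that they generate the tail and invariant σ-fields.

To my knowledge, every previous determination of the boundary uses a large isometry group.

### New results

A *smooth future conformal boundary* of $(M,g)$ is a manifold with boundary $\bar M=M\sqcup\mathscr I$, together with a smooth function $\Omega$, such that:

* $\Omega>0$ on $M$, while $\Omega=0$ and $d\Omega\neq0$ on $\mathscr I$;
* $\bar g=\Omega^2g$ extends to a smooth Lorentzian metric on $\bar M$;
* on $\mathscr I$, the gradient $\bar\nabla\Omega$ is future-directed and has constant square $-H^2\le0$.

This is Penrose's notion of infinity. The case $H=0$ is asymptotically flat and the case $H>0$ is asymptotically de Sitter. A point of $\mathscr I$ represents the class of light rays ending there. We do not require $\mathscr I$ to be complete.

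Let $\mathsf C$ be the event that $\xi_s$ converges, as $s\uparrow\zeta$, to a point $\beta\in\mathscr I$.

**Theorem A.** *For any smooth future conformal boundary and any $v=(\xi,\dot\xi)$:*

1. *$\zeta=\infty$ a.s. on $\mathsf C$.*
2. *The law of $\beta$ on $\mathsf C$ is equivalent to Lebesgue measure on the part of $\mathscr I$ in the chronological future of $\xi$.*
3. *For each tail event $\mathsf A$ there is a Borel set $S\subset\mathscr I$, independent of $v$, such that $\mathsf A\cap\mathsf C=\mathsf C\cap\{\beta\in S\}$ a.s.*

This applies, for example, to the expanding regions of Kerr–de Sitter spacetimes and to their perturbations constructed in [HV].

A *regular timelike infinity* is a point $i^+$ of a further smooth extension of $(\bar g,\Omega)$ with the following properties. Near $i^+$, the set $M$ is the chronological past of $i^+$, and $\Omega$ vanishes on its boundary. Moreover $i^+$ is a nondegenerate critical point of $\Omega$.

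**Theorem B.** *Assume one of the following.*

*(a) Every future-inextendible timelike curve of $M$ ends on $\mathscr I$ or at a regular timelike infinity $i^+$.*

*(b) $M$ is the exterior $\{r>r_+\}$ of a subextremal Kerr black hole, and $\mathscr I=\mathbb R\times S^2$ is its future null infinity.*

*In case (a), $\mathsf C$ holds a.s. In case (b), a.s. either $\mathsf C$ holds, or $\zeta<\infty$ and $r_s\to r_+$. In both cases*
$$\varphi\longmapsto\big(v\mapsto\mathbb E_v[\varphi(\beta);\mathsf C]\big)$$
*is an isometric isomorphism from $L^\infty(\mathscr I)$ onto $\mathcal H^\infty$.*

By Friedrich's stability theorems [Fr], (a) holds for the vacuum developments of smooth data close to de Sitter data. It also holds for smooth hyperboloidal data close to Minkowskian ones. Such spacetimes need have no symmetry.

Gödel's universe has no such boundary. Its metric on $\mathbb R^4$ is
$$g=-(dt+e^{\kappa x}dy)^2+dx^2+\tfrac12e^{2\kappa x}dy^2+dz^2,\qquad\kappa=\sqrt2\,\omega>0 .$$
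Describe the velocity by
$$a=\dot t+e^{\kappa x}\dot y,\qquad pe^{i\gamma}=\dot x+\tfrac i{\sqrt2}e^{\kappa x}\dot y,\qquad c=\dot z,$$
so that $a=\sqrt{1+p^2+c^2}$. Put $b=e^{\kappa x}(2\dot t+e^{\kappa x}\dot y)$. Franchi's three variables are
$$\ell=\lim\frac{c_s}{a_s},\qquad\varrho=\lim\frac{b_s}{a_s},\qquad Y=\lim\Big(y_s+\frac{\sqrt2\,\dot x_s}{\omega b_s}\Big).$$
Set
$$\nu=\sqrt{\frac{1+\ell^2}2},\qquad m=\sqrt{2a^2-p^2},\qquad\delta=2\arctan\frac{p\cos\gamma}{m+\sqrt2a-p\sin\gamma}.$$

**Theorem C.** *In Gödel's universe, from every starting point, the limit*
$$\Phi=\lim_{s\to\infty}\Big[\gamma_s+\frac{\nu\delta_s-\omega(t_s-\ell z_s)}{1-\nu}\Big]\in\mathbb R/2\pi\mathbb Z$$
*exists a.s. The law of $(\ell,\varrho,Y,\Phi)$ is equivalent to Lebesgue measure on $(-1,1)\times(0,\infty)\times\mathbb R\times S^1$. These four variables generate both the tail and the invariant σ-fields, up to null sets. In particular, Franchi's conjecture is false.*

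The same four expressions are constant along each light ray with $|\ell|<1$. Such a ray is a helix, and $\Phi$ is its phase. So the boundary again consists of classes of light rays.

These results confirm the suggestion of Franchi and Le Jan in the stated classes. They do not cover arbitrary Lorentzian manifolds or non-smooth $\mathscr I$. The condition $d\Omega\ne0$ cannot be dropped: for the flat Robertson–Walker metric with scale factor $t^2$, $\Omega$ vanishes to second order, and the Poisson boundary is the unit tangent bundle of $\mathscr I$ [AT2].

The proof of Theorem A replaces symmetry by absolute continuity. A Girsanov transformation, valid for all time, makes the velocity and the distance to $\mathscr I$ autonomous. Given their path, the endpoint is a bi-Lipschitz function of the initial position. This random map takes the place of the group action in dévissage.

## 2. Preliminaries

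Put $\mu=(d-1)/2$, and let $\nabla$ be the gradient in the fibres. A function $f$ of the state has *drift* $\mathcal Lf$ and *bracket rate* $|\nabla f|^2$. The letter $N$ denotes a continuous local martingale that may change from line to line. Constants in asymptotic statements may depend on the path.

**Regularity and support.** The operator $\mathcal L$ satisfies the parabolic Hörmander condition, so its transition probabilities have smooth densities [IK]. For a bounded tail variable $F$, there is a bounded continuous space-time harmonic function $h$ such that $\mathbb E_v[F\mid\mathcal F_s]=h(s,V_s)$ on $\{s<\zeta\}$, for all $v$. This martingale converges to $F$.

Every smooth future timelike curve is a control trajectory. The support theorem [IW] therefore gives:

**(S)** A nonnegative harmonic function that vanishes at $(\xi,\dot\xi)$ vanishes at every state over the chronological future $I^+(\xi)$.

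**Martingales.** Writing $N$ as a time-changed Brownian motion gives two facts.

**(M1)** If $\langle N\rangle_s=O(s)$, then $\sup_{t\le s}|N_t|=o(s)$.

**(M2)** If $\langle N\rangle_\infty<\infty$, then $N_\infty-N_s=O\big((\langle N\rangle_\infty-\langle N\rangle_s)^\alpha\big)$ for every $0<\alpha<1/2$.

**Linear functions of the velocity.** For vector fields $W,W'$, put $f=-g(W,\dot\xi)$ and $f'=-g(W',\dot\xi)$. On the hyperboloid,
$$\Delta f=d\cdot f,\qquad\nabla f\cdot\nabla f'=ff'+g(W,W').\tag{1}$$
Hence the ratio $\vartheta=f'/f$ satisfies
$$\tfrac12\Delta\vartheta=f^{-2}g(\vartheta W-W',W),\qquad|\nabla\vartheta|^2=f^{-2}g(\vartheta W-W',\vartheta W-W').\tag{2}$$
If $W$ is future causal, then $f>0$, $f^2\ge|g(W,W)|$, and
$$d\log f=\Big[\mu+\frac{|g(W,W)|}{2f^2}+\frac{\mathcal L_0f}f\Big]ds+dN,\qquad d\langle N\rangle\le ds.\tag{3}$$

**Conformal frames.** Let $g=\Omega^{-2}\bar g$ and $\dot\xi=\Omega u$, so that $u$ is a $\bar g$-unit vector. Computing the Lie derivative of $g$ along $W$ gives
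$$\mathcal L_0f=-\bar g(\bar\nabla_uW,u)-W\Omega/\Omega.\tag{4}$$

Near a point where $\bar g$ and $\Omega$ are smooth, let $u^0,\dots,u^d$ be the components of $u$ in a $\bar g$-orthonormal frame $(\bar e_j)$. Taking $W=\bar e_0$ in (3) and (4) gives
$$d\log(u^0/\Omega)=\big[\mu+O(1/u^0)+O(\Omega u^0)\big]ds+dN,\qquad d\langle N\rangle\le ds.\tag{5}$$
If the path converges to such a point, then
$$\int^\zeta\Omega u^0\,ds<\infty,\tag{6}$$
because $\Omega u^0$ is comparable to the derivative of a local time function along the path.

We also need an algebraic bound. Let $K$ be future causal, and let $k$ be a symmetric form with $k(K,\cdot)=0$. The squared Euclidean norm of $u-(u^0/K^0)K$ is at most $2u^0|\bar g(K,u)|/K^0$. Therefore
$$|k(u,u)|\le2\|k\|\,u^0|\bar g(K,u)|/K^0.\tag{7}$$

**Lemma 1.** *Suppose that $\zeta=\infty$, that the last drift term in (5) is integrable, and that $-\log\Omega_s=\mu s+o(s)$. Then $\log u^0_s=o(s)$.*

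*Proof.* Fix a large $R$, and let $s'$ be the last time before $s$ at which $u^0\le R$. Integrating (5) over $[s',s]$ and using (M1) gives
$$\log u^0_s\le\log R+Cs/R+o(s).$$
Since $R$ is arbitrary and $u^0\ge1$, the claim follows. ∎

We call this the *last-exit argument*.

## 3. Proof of Theorem A

### 3.1 Normal form

Fix a point of $\mathscr I$ and extend $\bar g$ smoothly across $\mathscr I$. Near that point, we may choose $\Omega$ so that $K=\bar\nabla\Omega$ has square $-H^2$ identically.

* If $H>0$, replace $\Omega$ by $e^\psi\Omega$ as in [GL], where $\psi|_{\mathscr I}=0$ and
$$2\langle d\Omega,d\psi\rangle+\Omega|d\psi|^2=-(H^2+|d\Omega|^2)/\Omega .$$
This is a noncharacteristic first-order equation.
* If $H=0$, solve $|d\Omega'|^2=0$ with $\Omega'=\Omega$ on a spacelike hypersurface through the point, and $d\Omega'=d\Omega$ at the point. The characteristics starting on $\mathscr I$ are its null generators, so $\Omega'$ is again a defining function of $\mathscr I$. The equation is conformally invariant, so we may replace $\Omega$ by $\Omega'$.

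Choose the frame so that $K$ has constant components $n$, with $n=He_0$ if $H>0$ and $n=e_0+e_d$ if $H=0$. Choose coordinates $(\Omega,x)$ with $x\in\mathbb R^d$, and a small box $U=\{0\le\Omega<\varepsilon,\ |x|<\varepsilon\}$. Put
$$\rho=-\log\Omega,\qquad E=-\langle n,u\rangle>0 .$$

The geodesic equation of $g$ reads $\bar\nabla_{\dot\xi}u=K+\bar g(K,u)u$, and the right side is $-\nabla E$. Thus, over $U$,
$$\mathcal L=\mathcal M+e^{-\rho}\big(A(\rho,x)u\big)\cdot\partial_x+\mathbf c\cdot\nabla,\qquad\mathcal M=E\,\partial_\rho+\tfrac12\Delta-\nabla E\cdot\nabla.\tag{8}$$
Here $A$ is the matrix of $x$-components of the frame. The vertical field $\mathbf c$ comes from the connection coefficients of $\bar g$, and its hyperbolic norm satisfies
$$|\mathbf c|\le Ce^{-\rho}(u^0)^2.\tag{9}$$

Extend $A$ to $\mathbb R\times\mathbb R^d$ so that it is bounded and uniformly Lipschitz in $x$. Let $\mathbb Q_v$ be the law of the diffusion (8) with $\mathbf c$ removed. Under $\mathbb Q_v$, the pair $Z=(\rho,u)$ is a diffusion with generator $\mathcal M$, which we call the *model*. It is the process obtained when $\bar g$ is flat and $\Omega$ is linear. In particular, it satisfies (5) without the last drift term.

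Let $\mathsf C_U$ be the event that the path stays over $U$ and converges to a point of $U\cap\mathscr I$.

### 3.2 Comparison with the model

**Lemma 2.** *The following hold $\mathbb Q_v$-a.s., and also $\mathbb P_v$-a.s. on $\mathsf C_U$:*
$$\zeta=\infty,\qquad\liminf\rho_s/s>0,\qquad\log u^0_s=o(s).$$

*Proof.* The terms $O(\Omega u^0)$ are absent under $\mathbb Q_v$. Under $\mathbb P_v$ they are integrable on $\mathsf C_U$, by (6).

If $\zeta<\infty$, then (5) bounds $\rho+\log u^0$ from above. Since $\rho$ increases and $u^0\ge1$, the process $Z$ stays in a compact set. This excludes both explosion under $\mathbb Q_v$ and convergence to $\mathscr I$ in finite time.

Suppose $H>0$. Then $\dot\rho=Hu^0\ge H$. By (5), apart from the integrable term, $\log u^0$ has negative drift when $u^0$ is large. The last-exit argument gives $\log u^0_s=o(s)$.

Suppose $H=0$. Take $W=K$, so that
$$f=E/\Omega=\frac d{ds}e^\rho .$$
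We have $K\Omega=0$ and $\operatorname{Hess}_{\bar g}\Omega(K,\cdot)=0$. By (4) and (7), $\mathcal L_0f/f=O(\Omega u^0)$. So (3) gives $f_s=e^{\mu s+o(s)}$, and hence $\rho_s=\mu s+o(s)$. Now apply Lemma 1. ∎

**Lemma 3.** *The restrictions of $\mathbb P_v$ and $\mathbb Q_v$ to $\mathsf C_U$ are equivalent.*

*Proof.* Let $T_j$ be the first time at which the path leaves $U$, dies, or has $\int_0^s|\mathbf c|^2=j$. The drift $\mathbf c$ is vertical, and the noise is nondegenerate in the vertical directions. Girsanov's theorem and Novikov's criterion give a probability equivalent to $\mathbb Q_v$ under which the process has generator $\mathcal L$ up to time $T_j$. So $\mathbb P_v$ and $\mathbb Q_v$ are equivalent on $\{T_j=\infty\}$.

By Lemma 2 and (9), $\mathsf C_U\subset\bigcup_j\{T_j=\infty\}$ a.s. under both laws. ∎

### 3.3 The model has trivial tail

**Lemma 4.** *Every tail event of the model has probability $0$ or $1$. The value does not depend on the starting point or the starting time.*

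*Proof.* We write $Z=(y,a)$, where $y$ is a nondegenerate diffusion with an invariant probability measure, $a$ is Euclidean, and $\mathcal M$ commutes with translations of $a$.

If $H>0$, take $y=u$ and $a=\rho$. The invariant measure is proportional to $e^{-2Hu^0}du$.

If $H=0$, take $y=\log E$ and $a=(\rho,b)$, where $b=(u^1,\dots,u^{d-1})/E$. The hyperbolic metric is $dy^2+e^{2y}|db|^2$, so
$$\mathcal M=\tfrac12\partial_y^2+(\mu-e^y)\partial_y+e^y\partial_\rho+\tfrac12e^{-2y}\Delta_b .$$
The invariant density $\exp(2\mu y-2e^y)$ is integrable.

In both cases $\mathcal M$ satisfies the parabolic Hörmander condition. By Scheffé's lemma, its time-one law is continuous in total variation as a function of the starting point.

We now use a classical argument of Choquet–Deny type. Let $h(s,y,a)$ be the conditional probability of a tail event, and fix a compact ball of values of $y$. For all sufficiently small $a_0$, continuity in total variation gives
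$$|h(s,y,a+a_0)-h(s,y,a)|\le\tfrac12$$
for all $s$ and $a$, and all $y$ in the ball.

Both $h(s,y_s,a_s)$ and $h(s,y_s,a_s+a_0)$ are martingales with limits in $\{0,1\}$. Since $y_s$ visits the ball at arbitrarily large times, the two limits agree. Thus $h$ is invariant under small translations of $a$, and so does not depend on $a$.

The law of $y_s$ converges in total variation to its invariant measure. Therefore $h$ is constant. ∎

### 3.4 Conclusion

By Lemma 2, almost every model path $Z$ satisfies $\rho_s\to\infty$ and $\int e^{-\rho}u^0ds<\infty$. For such a path, consider the equation
$$\dot x=e^{-\rho}A(\rho,x)u .$$
Its right side and its Lipschitz constant are integrable in time. By Gronwall's inequality, applied forwards and backwards, the map $x_0\mapsto x_\infty$ is a bi-Lipschitz homeomorphism of $\mathbb R^d$. Both it and its inverse preserve null sets.

Let $X_s(p,Z)$ be the solution with limit $p$. It depends only on $p$ and on $(Z_t)_{t\ge s}$.

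Let $\mathsf A$ be a tail event and let $p\in U\cap\mathscr I$. The path $(X(p,Z),Z)$ eventually lies over $U$, so it makes sense to ask whether it belongs to $\mathsf A$. For fixed $p$ this is a tail event of $Z$. By Lemma 4 it has a probability $\varphi_U(p)\in\{0,1\}$, independent of the starting point and time.

Fix $Z_0$. By Fubini's theorem, for almost every $Z$,
$$\mathbf 1_{\mathsf A}(X(p,Z),Z)=\varphi_U(p)\quad\text{for a.e. }p\in U\cap\mathscr I.$$
Change variables from $p$ to $x_0$ and apply Fubini again. For a.e. starting point $v$, we obtain
$$\mathbf 1_{\mathsf A}=\varphi_U(\beta)\quad\mathbb Q_v\text{-a.s. on }\mathsf C_U .$$
In the same way, if $S\subset\mathscr I$ is null, then $\mathbb Q_v(\mathsf C_U,\beta\in S)=0$ for a.e. $v$. By Lemma 3, both statements hold for $\mathbb P_v$. They also hold with any starting time.

Cover $\mathscr I$ by countably many boxes. On $\mathsf C\cap\{\beta\in U\}$, the path stays over $U$ after some positive rational time. Its law at that time has a density. The Markov property now gives, for every $v$:

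* $\zeta=\infty$ a.s. on $\mathsf C$;
* the law of $\beta$ is absolutely continuous;
* $\mathbf 1_{\mathsf A}=\varphi_U(\beta)$ a.s. on $\mathsf C\cap\{\beta\in U\}$.

Patching the functions $\varphi_U$ over a Borel partition of $\mathscr I$ proves assertions 1 and 3.

Clearly $\beta$ lies in the chronological future of $\xi$. Conversely, let $S$ be a subset of positive measure of that part of $\mathscr I$. Choose a box with $U\cap M\subset I^+(\xi)$ such that $S'=S\cap\{|x|<\varepsilon/2\}$ has positive measure.

The model is invariant under translations of $\rho$. So if $\rho_0$ is large, then with positive probability $\int e^{-\rho}u^0ds$ is so small that all the paths $X(p,Z)$, $p\in S'$, stay in the box. Their initial points form a set of positive measure. By Fubini, $\mathbb Q_{v'}(\mathsf C_U,\beta\in S)>0$ for some $v'$ over $U$.

By Lemma 3, the harmonic function $\mathbb P_\cdot(\mathsf C,\beta\in S)$ is positive at $v'$. By (S), it is positive at $v$. This proves assertion 2. ∎

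## 4. Proof of Theorem B(a)

**The isomorphism.** Suppose that $\mathsf C=\{\zeta=\infty\}$ a.s. If $h$ is harmonic, then $\lim h(V_s)\mathbf 1_{s<\zeta}$ is a tail variable with mean $h(v)$. By Theorem A it equals $\varphi(\beta)\mathbf 1_{\mathsf C}$ for some $\varphi$.

Conversely, each $\varphi\in L^\infty(\mathscr I)$ defines a harmonic function $h$, and $h(V_s)\to\varphi(\beta)$ on $\mathsf C$. Assertion 2 of Theorem A then gives $\|h\|_\infty=\|\varphi\|_\infty$. So in both cases of Theorem B, only the statements about the paths remain to be proved.

**The path does not converge in $M$.** Otherwise, (6) with $\Omega=1$ gives $\zeta<\infty$, and (5) bounds the velocity. The state would then stay in a compact set up to its finite lifetime, which is impossible.

**The path does not converge to $i^+$.** Let $X$ be $\bar g$-normal coordinates at $i^+$, and put $\Gamma=(X^0)^2-|\vec X|^2$. Each homogeneous Taylor term of $\Omega$ vanishes on the past cone, so it is divisible by $\Gamma$. Since the critical point is nondegenerate, $\Omega=e^\psi\Gamma$ inside the cone, with $\psi$ and $d\psi$ bounded.

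By the Gauss lemma, $K=\bar\nabla\Gamma=-2X^j\partial_j$. This field is future timelike in $M$, and
$$\bar g(K,K)=-4\Gamma,\qquad K^0\asymp|X|,\qquad K\Omega/\Omega=O(1).$$
Moreover $\operatorname{Hess}_{\bar g}\Gamma=-2\bar g+k$, with $k=O(|X|)$ and $k(K,\cdot)=0$.

Work on the event $\xi_s\to i^+$. Put $f=-g(K,\dot\xi)$ and $r=1/\Gamma$. Then
$$\dot r\asymp f,\qquad f^2\ge|g(K,K)|\asymp r\to\infty .$$
Equations (3), (4) and (7) give
$$d\log f=\Big[\mu+\frac{|g(K,K)|}{2f^2}+o(1)+O(\Omega u^0)\Big]ds+dN.\tag{10}$$
The last drift term is integrable and the others are bounded. If $\zeta$ were finite, $f$ and $r$ would be bounded. So $\zeta=\infty$.

By (10), $\log f_s-\log f_{s'}\ge\mu(s-s')-o(s)$, uniformly in $s'\le s$. Thus $f_s\ge e^{\mu s-o(s)}$ and $r_s\le f_se^{o(s)}$. It follows that $r/f^2\to0$. Using (10) again, $f_s=e^{\mu s+o(s)}$, and hence
$$\Gamma_s\asymp\Omega_s=e^{-\mu s+o(s)}.$$
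Lemma 1 gives $u^0_s=e^{o(s)}$. Therefore
$$|X_s|\le C\int_s^\infty\Omega u^0=e^{-\mu s+o(s)}.$$
This contradicts $\Gamma\le|X|^2$. So the event is null, and $\mathsf C$ holds a.s. ∎

## 5. Proof of Theorem B(b)

The notation in this section is local. Use Boyer–Lindquist coordinates, with mass $m$ and rotation parameter $|a|<m$. Put
$$\Sigma=r^2+a^2\cos^2\theta,\qquad D=r^2-2mr+a^2 .$$
Let $(u^0,u^1,u^\perp)$ be the components of $\dot\xi$ in Carter's orthonormal frame
$$e_0=\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\sqrt{\Sigma D}},\quad e_1=\sqrt{\frac D\Sigma}\,\partial_r,\quad e_2=\frac{\partial_\theta}{\sqrt\Sigma},\quad e_3=\frac{a\sin^2\theta\,\partial_t+\partial_\phi}{\sqrt\Sigma\sin\theta}.$$
Only the span of $e_2,e_3$ will matter, and it is smooth on the axis.

The geodesic flow conserves [C]
$$E=-g(\partial_t,\dot\xi),\qquad L=g(\partial_\phi,\dot\xi),\qquad k^2=\Sigma|u^\perp|^2+\lambda,$$
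where $\lambda=r_+^2+a^2\cos^2\theta\le\Sigma$. Thus $k^2$ is Carter's constant plus $r_+^2$. Put $y=\Sigma\dot r$ and
$$P=(r^2+a^2)E-aL=\sqrt{\Sigma D}\,u^0>0 .$$
Then
$$y^2=P^2-D(k^2+r^2-r_+^2),\tag{11}$$
and $2\Sigma\mathcal L_0y$ is the $r$-derivative of the right side at fixed $E,L,k$.

For $w=|u^\perp|^2$, formula (1) gives $\frac12\Delta w=4w+2$ and $|\nabla w|^2=4w(1+w)$. Hence
$$\mathcal L\log k=1+\frac{\lambda(\Sigma-\lambda)}{k^4},\qquad|\nabla\log k|^2=\frac{(k^2-\lambda)(k^2-\lambda+\Sigma)}{k^4}.\tag{12}$$

### Step 1. If $\zeta<\infty$, then $r_s\to r_+$

By (11), $|\dot r|\le C(|E|+|L|)$. Together with (1), this shows that $\Lambda=E^2+L^2+k^2+r^2$ satisfies $\mathcal L\Lambda\le C\Lambda$.

So if $\zeta<\infty$, then $\Lambda$ and $\dot r$ stay bounded, and $r$ converges. If the limit exceeded $r_+$, then $u^0$ would be bounded and the state would stay in a compact set. This is impossible.

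### Step 2. The event $\{\zeta=\infty,\ \sup r<\infty\}$ is null

Work on this event. By (12) and (M1), $k_s=e^{s+o(s)}$. Put $e=E/k$, $l=L/k$ and $Y=y/k$.

Each of $E,L,y$ has the form $f=-g(W,\dot\xi)$, with $W=\partial_t,\,-\partial_\phi,\,-D\partial_r$ respectively. By (1),
$$\nabla f\cdot\nabla\log k=f(1-\lambda k^{-2})-\Sigma k^{-2}\,W^\perp\!\cdot u^\perp .$$
For bounded $r$, the components $W^\perp$ and the inner products of these three fields are bounded up to the horizon. Using (12), we find
$$\Delta(f/k)=O\big(k^{-2}(1+|f/k|)\big),\qquad|\nabla(f/k)|^2=O\big(k^{-2}(1+|f/k|^2)\big).\tag{13}$$
Itô's formula for $\log(1+e^2+l^2)$ shows that $(e,l)$ is bounded. Then (13) shows that it converges. By (11), $Y$ is bounded.

The field $D\partial_r$ has square $\Sigma D$ and is orthogonal to $\partial_t,\partial_\phi,e_2,e_3$. The same computation therefore gives
$$|\nabla Y|^2=k^{-2}\big(\Sigma D+O(Y^2)\big),\qquad\nabla Y\cdot\nabla e,\ \nabla Y\cdot\nabla l=O(k^{-2}|Y|).\tag{14}$$

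*The path approaches the photon region.* Put
$$\pi=(r^2+a^2)e-al,\qquad\mathcal R=\pi^2-D,\qquad F=\tfrac12\partial_r\mathcal R .$$
In the time $d\tau=k\,ds/\Sigma$ we have $dr=Y\,d\tau$. Also $Y-\int F\,d\tau$ converges, and $Y^2-\mathcal R\to0$. By Arzelà–Ascoli, every limit point of $(r,Y)$ lies on a bounded entire solution of
$$r''=\tfrac12\mathcal R'(r),\qquad r'^2=\mathcal R(r),\qquad r\ge r_+,\quad\pi(r)\ge0,$$
where $e,l$ now take their limiting values.

Let $[r_1,r_2]$ be the closure of the range of such a solution. Then $\mathcal R\ge0$ on this interval, $\mathcal R(r_1)=\mathcal R(r_2)=0$, and $\mathcal R'(r_1)\ge0$. If $\mathcal R(r_+)=0$, then $\mathcal R'(r_+)=-D'(r_+)<0$. Hence $r_1>r_+$.

The function $G=\pi/\sqrt D$ is at least $1$ on $[r_1,r_2]$ and equals $1$ at the endpoints. Its derivative is
$$G'=\frac{r-m}{D^{3/2}}\Big[\frac{2erD}{r-m}-\pi\Big].$$
At a critical point with $\pi>0$ we must have $e>0$. The derivative of the bracket is then
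$$e\Big(2(r-m)+\frac{2m(m^2-a^2)}{(r-m)^2}\Big)>0 .$$
So every such critical point is a nondegenerate minimum. This forces $r_1=r_2$, and then $\mathcal R'(r_1)=0$ and $\mathcal R''(r_1)>0$.

By compactness, $Y_s\to0$ and $F_s\to0$, while $D$ and $\partial_rF$ are eventually bounded below by a positive constant.

*The noise prevents this.* We use an escape function, as in the study of normally hyperbolic trapping [WZ]. For a small rational $\varepsilon>0$, put $q=YF+\varepsilon Y^2$. Then $q_s\to0$, and
$$\mathcal L_0q=\frac k\Sigma\Big[(F+2\varepsilon Y)\big(F+O(k^{-2})\big)+Y^2\partial_rF\Big].$$
By (13) and (14),
$$\tfrac12\Delta q=k^{-2}\big(\varepsilon\Sigma D+o(1)\big),\qquad|\nabla q|^2\le Ck^{-2}(Y^2+F^2).$$
Choose $\varepsilon^2<\liminf\partial_rF$. Only countably many values of $\varepsilon$ are involved, so this path-dependent choice is harmless. For some $c>0$ and all large $s$,
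$$\mathcal Lq\ge ck(Y^2+F^2)+ck^{-2},\qquad|\nabla q|^2\le Ck^{-3}\mathcal Lq.\tag{15}$$

Write $dq=\mathcal Lq\,ds+dN$. If $\int^\infty\mathcal Lq$ were infinite, then (15) and the law of large numbers for martingales would give $q\to\infty$. So $I_s=\int_s^\infty\mathcal Lq$ is finite. By (15), for large $s$,
$$I_s\ge e^{-2s-o(s)},\qquad\langle N\rangle_\infty-\langle N\rangle_s\le e^{-3s+o(s)}I_s\le I_s^{9/4}.$$
By (M2), $N_\infty-N_s=o(I_s)$. Hence $-q_s\sim I_s$.

Now (15) gives $-\dot I_s\ge c'k_sI_s$. So $I_s$ decays faster than every exponential. This contradicts its lower bound, and Step 2 is proved.

### Step 3. Escape from large radius

We claim that there are $r_0,E_0$ such that
$$\mathbb P_v(\mathsf C)\ge\tfrac12\quad\text{whenever } r\ge2r_0,\ \dot r\ge0,\ E\ge E_0.\tag{16}$$

In Cartesian coordinates, $g$ differs from the Minkowski metric by $O(1/r)$, with derivatives $O(1/r^2)$. Put $\vartheta=\dot r/E$, and now let $d\tau=E\,ds/r$. For $r\ge r_0$ with $r_0$ large, we have $|\vartheta|\le2$ and
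$$d\log r=\vartheta\,d\tau,\qquad d\vartheta=\big[1-\vartheta^2-E^{-2}+O(1/r)\big]d\tau+dJ .$$
Take $r_0$ so large that the term $O(1/r)$ is at most $0.01$ in absolute value. By (2), the drift and bracket rate of $J$ are at most $CE^{-2}$, with $C$ deterministic. By (3), $\log E$ has drift at least $1$ and bracket rate at most $1$.

Consequently, if $E_0$ is large, the following event has probability at least $1/2$: for as long as $r>r_0$,
$$E_s\ge\sqrt{E_0}\,e^{s/2}\ge10\qquad\text{and}\qquad|J_s|\le0.01 .$$
On this event, $\vartheta-J$ has $\tau$-derivative at least $1/2$ whenever $|\vartheta|\le2/3$. Thus
$$\vartheta\ge\min(\tau/2,\,0.6)-0.01 .$$
So $r$ never returns to $r_0$, and $\zeta=\infty$ by Step 1.

Also $\tau\to\infty$, since otherwise $r$ would be bounded and $\int E/r\,ds$ would diverge. Eventually $E/2\le\dot r\le2E$. By (3), $E_s=e^{s+o(s)}$, and so $r_s=e^{s+o(s)}$.

While $k\ge r$, formula (12) shows that $\log k$ has drift $1+o(1)$ and bounded bracket rate. The last-exit argument gives $k_s\le e^{s+o(s)}$. Hence
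$$|u^\perp|\le k/r\le e^{o(s)},\qquad u^0-u^1=\frac{1+|u^\perp|^2}{u^0+u^1}\le e^{-s+o(s)}.$$

Consider the outgoing coordinates
$$\Big(t-\int\frac{r^2+a^2}D\,dr,\ \ \theta,\ \ \phi-\int\frac aD\,dr\Big)\in\mathbb R\times S^2 .$$
They are constant along $e_0+e_1$. Their speed along the path is therefore $O(u^0-u^1+|u^\perp|/r)$, which is integrable. Together with $\Omega=1/r$, they form the standard smooth chart at $\mathscr I$. So $\mathsf C$ holds on our event, which proves (16).

### Step 4. Conclusion

The harmonic function $h=\mathbb P_\cdot(\mathsf C)$ is continuous and invariant under translations of $t$. It is positive everywhere, by Theorem A. The set $\{r=2r_0,\ E\le E_0\}$ is compact modulo translations of $t$. With (16), it follows that $h$ has a positive lower bound on $\{r=2r_0,\ \dot r\ge0\}$.

On $\{\zeta=\infty\}$, $r$ is unbounded by Step 2. There are two possibilities.

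* The path crosses $r=2r_0$ outwards at arbitrarily large times.
* Eventually $r\ge2r_0$. Then $E\to\infty$, and $\dot r\ge0$ at arbitrarily large times.

In both cases $\limsup h(V_s)>0$. Since $h(V_s)\to\mathbf 1_{\mathsf C}$, the event $\mathsf C$ holds. ∎

## 6. Proof of Theorem C

We return to the notation of Theorem C.

### 6.1 Reduction to a group extension

The quantities $a$ and $c$ are conserved by the geodesic flow. So $(a,c)$ has the same law as the components $(\dot\xi^0,\dot\xi^3)$ of the Minkowski diffusion, whose velocity is a Brownian motion on $\mathbb H^3$. In particular:

* $p_s>0$ for all $s>0$, and $a_s=e^{s+o(s)}$;
* $c_s/a_s\to\ell$, and the law of $\ell$ is equivalent to Lebesgue measure on $(-1,1)$.

By (2), $c/a$ has drift and bracket rate $O(a^{-2})$. So (M2) gives $|c-\ell a|\le e^{o(s)}$. Since
$$m^2-\frac{(a+\ell c)^2}{1+\ell^2}=1+\frac{(c-\ell a)^2}{1+\ell^2},$$
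we obtain
$$\int_0^\infty\Big|\kappa m-\frac\omega\nu(a+\ell c)\Big|\,ds<\infty.\tag{17}$$
This cancellation produces the fourth variable.

Work on the cover of $\{p>0\}$ on which $\gamma$ is real, and put $\eta=\gamma/\omega-t$. We have $\dot t=a-\sqrt2\,p\sin\gamma$. The geodesic equations and the form of $\Delta$ give, as in [F],
$$d\gamma=\omega(2a-\sqrt2\,p\sin\gamma)\,ds+\frac{dB}p,\qquad d\eta=a\,ds+\frac{dB}{\omega p},\qquad dz=c\,ds .$$
Here $B$ is a Brownian motion independent of $(a,c)$.

The space of triples $k=(x,y,\gamma)$ is the universal cover of the unit tangent bundle of a hyperbolic plane. Identify it with $\widetilde{SL}_2(\mathbb R)$ so that the fields
$$X_0=\partial_\gamma,\qquad X_1=\frac{\cos\gamma\,\partial_x+\sqrt2e^{-\kappa x}\sin\gamma\,\partial_y}\kappa-\sin\gamma\,\partial_\gamma,\qquad X_2=[X_0,X_1]$$
are left-invariant. They satisfy $[X_2,X_0]=X_1$ and $[X_2,X_1]=X_0$. The equation for $k$ is
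$$k^{-1}\circ dk=\kappa(\sqrt2\,aX_0+pX_1)\,ds+X_0\,dB/p .$$
Thus the left action of $\mathbf G=\widetilde{SL}_2(\mathbb R)\times\mathbb R^2$ on $(k,\eta,z)$ preserves the dynamics.

### 6.2 The fourth variable

Define $r$ by $\cosh r=\sqrt2a/m$ and $\sinh r=p/m$. Put
$$\hat k=(\hat x,\hat y,\hat\gamma)=k\exp(rX_2).$$
This is the guiding-centre change of variables for a magnetic flow. Integrating the field $X_2$ gives
$$e^{\kappa\hat x}=\frac b{\sqrt2\,m},\qquad\hat y=y+\frac{\sqrt2\,\dot x}{\omega b},\qquad\hat\gamma=\gamma-\delta.\tag{18}$$

We have $\operatorname{Ad}(e^{rX_2})X_0=\cosh r\,X_0+\sinh r\,X_1$. It follows that
$$\hat k^{-1}\circ d\hat k=\kappa mX_0\,ds+dJ,\qquad dJ=(\cosh r\,X_0-\sinh r\,X_1)\frac{dB}p+X_2\,dr .$$
Near $(\ell,0)$, $r$ is a smooth function of $(c/a,1/a)$. Also $p\sim a\sqrt{1-\ell^2}$. So the drift and bracket rate of $J$ are integrable on $[0,\infty)$.

Put $\Theta_s=\exp(\kappa X_0\int_0^sm)$. The process $\hat k\Theta^{-1}$ is the stochastic exponential of $\int\operatorname{Ad}(\Theta)\,dJ$. The matrices $\operatorname{Ad}(\Theta)$ are rotations and have locally finite variation. Hence this driving process is a semimartingale on the closed interval $[0,\infty]$. Stochastic exponentials on Lie groups do not explode [HL], so $\hat k\Theta^{-1}$ converges.

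Define a homomorphism $j_\ell:\mathbb R^2\to\mathbf G$ by
$$j_\ell(\tau_0,\tau_3)=\Big(\exp\big(\tfrac\omega\nu(\tau_0+\ell\tau_3)X_0\big),\ \tau_0,\ \tau_3\Big),$$
and let $T_\ell$ be its image. By (17) and the equations for $\eta$ and $z$,
$$(\hat k_s,\eta_s,z_s)=\epsilon_s\,j_\ell\Big(\int_0^sa,\int_0^sc\Big),\qquad\epsilon_s\to\epsilon_\infty\in\mathbf G.\tag{19}$$

The functions $\hat x$, $\hat y$ and
$$R=\nu\hat\gamma-\omega(\eta+\ell z)$$
are global coordinates on $\mathbf G/T_\ell$. By (19), they converge along the path. By (18), given $\ell$, the limits of $\hat x,\hat y$ carry the same information as $\varrho,Y$. The expression defining $\Phi$ equals $-R/(1-\nu)$, so it converges. Changing the lift of $\gamma$ changes it by a multiple of $2\pi$.

### 6.3 There are no further variables

We first record a consequence of Theorems A and B in Minkowski space.

**Lemma 5.** *A bounded tail variable of the Minkowski diffusion in $\mathbb R^{1,3}$ that depends only on $(\xi^0,\xi^3,\dot\xi^0,\dot\xi^3)$ is a.s. a function of $\ell$. The function does not depend on the starting point.*

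*Proof.* The variable equals $\varphi(\beta)$ for a unique $\varphi\in L^\infty(\mathbb R\times S^2)$. By uniqueness, $\varphi$ is invariant under the Euclidean motions of the $(\xi^1,\xi^2)$-plane. A spatial translation $\vec\tau$ shifts the retarded time in the direction $\theta\in S^2$ by $-\theta\cdot\vec\tau$. So, away from the poles, the orbits of this group are the level sets of $\theta^3=\ell$. ∎

Let $F$ be a bounded tail variable in Gödel's universe, and let $h(s,v)$ be its space-time harmonic function, lifted to the cover. Start the lifted diffusion from a law with a positive density.

For a continuous compactly supported probability density $\chi$ on the unimodular group $\mathbf G$, put
$$h_\chi(s,v)=\int\chi(q)\,h(s,qv)\,dq,\qquad F_\chi=\lim_{s\to\infty} h_\chi(s,V_s).$$
The function $h_\chi$ is space-time harmonic, and
$$\sup_{s,v}|h_\chi(s,qv)-h_\chi(s,v)|\to0\quad\text{as }q\to1.\tag{20}$$

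Write states as $(a,c;\mathbf g)$, with $\mathbf g=(\hat k,\eta,z)$. For $q\in\mathbf G$ and a Minkowski path $\xi$, define
$$\Psi(q)=\limsup_{n\to\infty}h_\chi\big(n,\dot\xi^0_n,\dot\xi^3_n;\ q\,j_\ell(\xi^0_n,\xi^3_n)\big).$$
By (20), $\Psi$ is continuous in $q$. By Lemma 5, for each fixed $q$ it is a.s. a function of $\ell$, independent of the starting point.

Translating $(\xi^0,\xi^3)$ by $\tau$ replaces $\Psi(q)$ by $\Psi(qj_\ell(\tau))$ and leaves $\ell$ unchanged. So these two values agree a.s. Using countable dense sets of $q$ and $\tau$, we conclude that $\Psi$ is a.s. a continuous function on $\mathbf G/T_\ell$ determined by $\ell$.

Now take $(\xi^0,\xi^3)=(\int a,\int c)$. By (19) and (20),
$$F_\chi=\Psi(\epsilon_\infty).$$
Therefore $F_\chi$ is a.s. a function of $(\ell,\varrho,Y,R_\infty)$.

Let $\chi$ concentrate at the identity. Then $h_\chi\to h$ pointwise, so $F_\chi\to F$ weakly in $L^2$. The functions of $(\ell,\varrho,Y,R_\infty)$ form a closed subspace of $L^2$, which therefore contains $F$.

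Since $F$ is unchanged by deck transformations, it is a function of $(\ell,\varrho,Y,\Phi)$, a.s. for almost every starting point. The probability of a tail event is continuous in the starting point, so the same identity holds from every starting point. The four variables are shift-invariant. Hence they generate both σ-fields.

### 6.4 The measure class

In Gödel's universe, $I^+(\xi)=M$ for every $\xi$ [G]. By (S), the laws of $(\ell,\varrho,Y,\Phi)$ from different starting points are equivalent.

Fix $v$ in the cover. A Borel set $S$ of values is null for these laws if and only if
$$\int_{\mathbf G}\mathbb P_{qv}\big((\ell,\varrho,Y,\Phi)\in S\big)\,dq=0 .$$
The group fixes $\ell$ and acts transitively on $\mathbf G/T_\ell$. By Fubini's theorem, the integral vanishes exactly when almost every $\ell$-slice of $S$ is Lebesgue-null. So the law is equivalent to Lebesgue measure. In particular, $\Phi$ is not a function of $(\ell,\varrho,Y)$. ∎
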